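# Statefinder criteria for the existence and stability of Palatini $f(R)$ cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the statefinder diagnostic for flat, dust-filled Palatini $f(R)$ gravity without choosing $f$, for universes that begin in a matter era and end in de Sitter space. We show that the effective sound speed of the dust obeys an exact logistic equation whose coefficients are the deceleration parameter $q$ and the statefinder $r$. Apart from ΛCDM, a trajectory with $r\ge1$ is gradient stable at every epoch, and one with $r\le1$ is unstable at every epoch. We then prove that every such history with $q\ge-1$ is produced exactly by a Palatini theory, so the statefinder alone cannot separate these theories from dark energy. Stability restores the separation. One number $K$, computed from the trajectory, exceeds 1 for stable Palatini theories and is below 1 for non-phantom dark energy and stable metric $f(R)$ gravity, with ΛCDM the only exception. Finally, we derive an inequality on observational Hubble parameter data (OHD) that every stable theory must obey, and apply the results to the power-law and logarithmic models.

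**Key words:** dark energy — cosmology: theory — methods: analytical

## 1 Introduction

Type Ia supernovae show that the cosmic expansion is accelerating (Riess et al. 1998; Perlmutter et al. 1999). The cause may be a cosmological constant, a dynamical dark energy such as quintessence, or a change to general relativity (GR). A simple change replaces the curvature scalar in the action by a function $f(R)$. The result depends on whether one varies the metric alone (the metric formalism) or also an independent connection (the Palatini formalism; see Olmo 2011).

Palatini models can pass from a matter era to acceleration (Fay et al. 2007) and have been fitted to background data (Amarzguioui et al. 2006; Gomes et al. 2024). They also give dust an effective sound speed (Koivisto & Kurki-Suonio 2006). When its square is negative, small-scale perturbations grow violently (Tsujikawa et al. 2008).

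The statefinder pair $\{r,s\}$ of Sahni et al. (2003) was designed to tell cosmological models apart. Li et al. (2010) and Cao et al. (2018) plotted it for power-law and logarithmic Palatini Lagrangians. They concluded that it distinguishes these theories from one another and from dark energy. Gogoi & Goswami (2022) treated further examples. These studies concern selected functions and parameter values.

The inverse problem has been approached by reconstructing $f$ from data (Baghram & Rahvar 2009; Capozziello et al. 2018). A general reconstruction is known when a nonminimal matter coupling is added (Olmo & Rubiera-Garcia 2015). In the metric formalism, reconstruction fails when the curvature is not monotonic in time (Ceron-Hurtado et al. 2016). Chakraborty & Burikham (2025) wrote the metric reconstruction equation with purely cosmographic coefficients by eliminating the matter density, a step that we also use.

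In this paper we determine, for arbitrary $f$, what a statefinder trajectory implies about the existence and stability of an underlying Palatini theory. We also find which rival theories can share that trajectory. To our knowledge Theorems 1–5 below are new. Their proofs use classical comparison methods for differential equations.

Section 2 sets up the dynamics. Section 3 proves the statefinder criteria. Section 4 gives the constraint on OHD and treats the models of Cao et al. (2018). Section 5 contains the conclusions, and the Appendix collects the longer differentiations.

## 2 The Palatini $f(R)$ gravity and its cosmological dynamics

### 2.1 Field equations

With $\kappa=8\pi G$ and $R=g^{\mu\nu}R_{\mu\nu}(\Gamma)$, the action is

$$S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(R)+S_m(g_{\mu\nu},\psi).\tag{1}$$

Write $F=f_R$ and assume $F>0$. The connection is then the Levi-Civita connection of $Fg_{\mu\nu}$, and

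$$FR_{\mu\nu}-\tfrac12fg_{\mu\nu}=\kappa T_{\mu\nu}.\tag{2}$$

### 2.2 FRW cosmology

Consider an expanding flat Friedmann-Robertson-Walker (FRW) metric with dust of density $\rho=\rho_0a^{-3}>0$. A dot denotes $d/dt$, a prime denotes $d/dN$ with $N=\ln a$, and $\eta$ is conformal time. Thus $H'=-(1+q)H$. Define

$$\sigma=\frac{F'}{2F},\qquad \nu=1+\sigma,\qquad W=\frac{\kappa\rho}{2FH^2}.\tag{3}$$

The metric $Fg_{\mu\nu}$ has conformal expansion rate $\mathcal H=aH\nu$, with $\mathcal H_\eta=a^2H^2(\nu'-q\nu)$. Its Ricci tensor is $R_{\eta\eta}=-3\mathcal H_\eta$ and $R_{ij}=(\mathcal H_\eta+2\mathcal H^2)\delta_{ij}$. The two independent components of Eq. (2) are therefore equivalent to

$$\nu'=\nu^2+q\nu-W,\tag{4}$$

$$2f=\kappa\rho+RF,\qquad\text{where}\quad R=6H^2(2\nu^2-W).\tag{5}$$

Equations (3), (4) and the expression for $R$ imply, without reference to $f$,

$$W'=(2q+1-2\nu)W,\qquad R'=2\sigma R-\frac{3\kappa\rho}{F}.\tag{6}$$

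At large wavenumber $k$ the comoving density contrast obeys $\delta_{\eta\eta}\simeq-c_s^2k^2\delta$ (Koivisto & Kurki-Suonio 2006, Eq. 48), where

$$c_s^2=\frac{\dot F}{3(2HF+\dot F)}=\frac{\sigma}{3\nu}.\tag{7}$$

We call a solution *stable* if $c_s^2\ge0$ at all epochs.

A smooth function $H(a)>0$ on $0<a<\infty$ is a *regular history* if

$$a^3H^2\to\mu\quad(a\to0),\qquad H\to H_\infty\quad(a\to\infty),\tag{8}$$

with $\mu$ and $H_\infty$ finite and positive. Its conformal time runs over a finite interval $(0,\eta_\infty)$.

A *regular Palatini universe* is a solution with a regular history such that:

- $f$ is smooth on the range of $R$;
- $F\to1$ as $a\to0$;
- $F\to F_\infty\in(0,\infty)$ as $a\to\infty$.

For any positive function $F(N)$, put $u=F^{-1/2}$ and $y=u/a$. Differentiation gives

$$y_\eta=-uH\nu,\qquad y_{\eta\eta}=auH^2(\nu^2+q\nu-\nu').\tag{9}$$

Hence Eq. (4) is equivalent to

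$$y_{\eta\eta}=\tfrac12\kappa\rho_0\,uy^2=\tfrac12\kappa\rho_0\,ay^3.\tag{10}$$

**Lemma.** *Let $F>0$ solve Eq. (4) on a regular history, with limits $1$ and $F_\infty\in(0,\infty)$ as above. Then $\kappa\rho_0=3\mu$, $\nu>0$, and $\nu\to1$ at both ends. The curvature $R$ is positive, and tends to $\infty$ in the past and to $R_\infty=12H_\infty^2$ in the future. Moreover,*

$$y_\eta^2=u_\infty^2H_\infty^2+3\mu\int_0^yu\,\tilde y^2\,d\tilde y,\qquad u_\infty=F_\infty^{-1/2}.\tag{11}$$

*Proof.* The function $y$ is positive, strictly convex, and tends to zero at $\eta_\infty$. So $y_\eta<0$, which means $\nu>0$, and $y_\eta$ has a limit at $\eta_\infty$. Since $1/a\sim H_\infty(\eta_\infty-\eta)$, that limit is $-u_\infty H_\infty$. Thus $\nu\to1$ in the future.

Multiplying Eq. (10) by $y_\eta$ and integrating gives Eq. (11) with $\kappa\rho_0$ in place of $3\mu$. It follows that $\nu^2\to\kappa\rho_0/3\mu$ in the past. This limit must be 1 because $\ln F$ converges.

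The limits of $R$ now follow from Eq. (5). By Eq. (6), $(R/F)'=-3\kappa\rho/F^2<0$. Since $R/F$ decreases to a positive limit, $R>0$. ∎

Differentiating the first of Eqs. (5) gives $(F-Rf_{RR})R'=-3\kappa\rho$, so $R'$ never vanishes. In a regular Palatini universe, therefore, $R'<0$ and **$c_s^2$ has the sign of $-f_{RR}$**.

### 2.3 Theories with power-law and logarithmic terms

Suppose $f$ is smooth on $[R_\infty,\infty)$, where $R_\infty>0$ is a zero of $2f-RF$. Suppose also that $F>0$ and $F-Rf_{RR}>0$ there, and that $F\to1$ and $Rf_{RR}\to0$ as $R\to\infty$. Then Eq. (5) determines $R(\rho)$, and

$$\sigma=-\frac{3\kappa\rho f_{RR}}{2F(F-Rf_{RR})},\qquad H^2=\frac{R+3\kappa\rho/F}{12\nu^2}.\tag{12}$$

This is a regular Palatini universe whenever $\sigma>-1$ throughout. That condition is automatic for concave $f$. Examples are $R+\alpha\ln R-\beta$ with $\alpha>0$, and $R+\alpha R^{1/2}-\beta R^{-1/2}$ with $\alpha,\beta>0$.

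For $f=R-\beta R^{-n}$ with $\beta>0$ and $n>-1$, put $\xi=(n+2)\beta R^{-n-1}$. Then $\kappa\rho=R(1-\xi)$, so $\xi$ runs from 0 to 1, and

$$F=1+\frac{n\xi}{n+2},\qquad \xi'=\frac{3(n+1)\xi(1-\xi)}{1+n\xi},\qquad \sigma=\frac{3n(n+1)\xi(1-\xi)}{2(1+n\xi)(n+2+n\xi)}.\tag{13}$$

For $n<0$ we have $1-\xi\le1+n\xi$ and $2(n+1)\xi\le n+2+n\xi$, so $|\sigma|\le3|n|/4$. The whole family is therefore regular, and it is stable exactly when $n\ge0$.

## 3 Statefinder diagnostic for the Palatini $f(R)$ gravity

The statefinder pair is

$$r=\frac{\dddot a}{aH^3}=q+2q^2-q',\qquad s=\frac{r-1}{3(q-1/2)}.\tag{14}$$

Two universes *share a trajectory* if they have the same $q(N)$, and hence the same $r$ and $s$, up to a shift of $N$. A regular history has $r\equiv1$ exactly when it is the ΛCDM history.

### 3.1 The trajectory controls the sound speed

Eliminating $W$ between Eqs. (4) and (6) gives (see the Appendix)

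$$\boxed{\ \nu''-(1+3q)\,\nu'=\nu\,[\,\nu(2\nu-1)-r\,]\ },\qquad \nu=\frac1{1-3c_s^2}.\tag{15}$$

This equation is exact, and it contains neither $f$ nor the matter density. Write $\Phi(\nu)=\nu(2\nu-1)$. The larger root of $\Phi(\nu)=r$ corresponds to $c_s^2=\gamma(r)$, where

$$\gamma(r)=\frac{\sqrt{1+8r}-3}{3(\sqrt{1+8r}+1)}.\tag{16}$$

As a check, the dust solution of $f\propto R^m$ with $0<m<2$ has constant $q=3/(2m)-1$ and $\nu=q+1/2$. It solves Eq. (15) with $c_s^2=\gamma(r)$.

**Theorem 1.** *In every regular Palatini universe the following hold.*

1. *If $r_-\le r\le r_+$ at all epochs, with $0\le r_-\le1\le r_+$, then $\gamma(r_-)\le c_s^2\le\gamma(r_+)$.*
2. *Each maximal interval with $c_s^2>0$ contains an epoch with $r>1$. Each maximal interval with $c_s^2<0$ contains an epoch with $r<1$. Hence $f_{RR}$ has no more sign changes than $r-1$.*
3. *Let $r\not\equiv1$. If $r\ge1$ throughout, then $c_s^2>0$ at every epoch. If $r\le1$ throughout, then $c_s^2<0$ at every epoch.*

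*Proof.* By the Lemma, $\nu\to1$ at both ends of any such interval, finite or infinite. So $\nu$ attains an extremum inside it. At a maximum with $\nu>1$, Eq. (15) gives $r\ge\Phi(\nu)>1$. At a minimum with $0<\nu<1$, it gives $r\le\Phi(\nu)<1$. This proves part 2.

The same inequalities at the global extrema of $\nu$ prove part 1. For the lower bound, note that $\Phi(\nu)\ge r_-\ge0$ and $\nu>0$ force $\nu$ to be at least the larger root.

For part 3, take $r\le1$. Part 2 gives $\sigma\le0$, and Eq. (15) reads

$$\sigma''-(1+3q)\sigma'-\nu(2\nu+1)\sigma=\nu(1-r)\ge0 .$$

By the strong maximum principle (Protter & Weinberger 1967, Ch. 1), $\sigma$ either is negative everywhere or vanishes identically. The second case gives $r\equiv1$. The case $r\ge1$ follows by reversing signs. ∎

The instability does not come from the boundary conditions, as a barrier of the type used by Keller (1957) and Osserman (1957) shows.

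**Proposition.** *Let any Palatini solution, regular or not, have $r\le1$ and $|1+3q|\le b$ for $|N-N_1|\le\ell$. Then $\nu(N_1)\le1+d$, where $d^2=4/\ell^2+b/\ell$.*

*Proof.* Put $\zeta=(N-N_1)/\ell$ and $\bar\nu=1+d/(1-\zeta^2)$. Then

$$\bar\nu''-(1+3q)\bar\nu'\le\frac{8d/\ell^2+2bd/\ell}{(1-\zeta^2)^3}=2(\bar\nu-1)^3<\bar\nu[\Phi(\bar\nu)-1].$$

Since $\bar\nu$ diverges at the ends, $\nu-\bar\nu$ has an interior maximum. There Eq. (15) gives $\nu[\Phi(\nu)-1]<\bar\nu[\Phi(\bar\nu)-1]$. This is impossible if $\nu>\bar\nu>1$. ∎

Letting $\ell\to\infty$ shows that $F$ cannot increase in any solution with bounded $q$ and $r\le1$ on $0<a<\infty$.

### 3.2 Which trajectories occur

**Theorem 2.** *Every regular history with $q\ge-1$ is the history of a regular Palatini universe.*

*Proof.* We construct $F(N)$, show that the resulting curvature is monotonic, and read off $f$. We use

$$\int_0^\infty\frac{dy}{\sqrt{A^2+By^3}}=\frac{J}{(AB)^{1/3}},\qquad J=\frac{\Gamma(1/3)\Gamma(1/6)}{3\sqrt\pi}\simeq2.804 .\tag{17}$$

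*Step 1: construction of $F$.* Set $\kappa\rho_0=3\mu$, and fix $A$ by $\eta_\infty=J(A\mu)^{-1/3}$. Let $Y(\eta)$ solve $Y_\eta=-(A^2+\mu Y^3)^{1/2}$, falling from $\infty$ at $\eta=0$ to $0$ at $\eta_\infty$.

Both $Y$ and $1/a$ behave as $4/(\mu\eta^2)$ near $\eta=0$. So $\lambda=aY$ tends to 1 in the past, and it tends to $A/H_\infty$ in the future. It therefore lies between positive constants $\lambda_-$ and $\lambda_+$.

With $y=vY$ and $\tau=-\ln Y$, Eq. (10) becomes

$$v_{\tau\tau}-(1+\epsilon)v_\tau=\epsilon v(\lambda v^2-1),\qquad \epsilon=\frac{3\mu Y^3}{2(A^2+\mu Y^3)}.\tag{18}$$

The constants $\lambda_+^{-1/2}\le\lambda_-^{-1/2}$ are lower and upper solutions. For a smooth second-order equation linear in the first derivative, the Dirichlet problem with data between such a pair has a solution between them (De Coster & Habets 2006). Solve it on $[-j,j]$. The equation bounds the derivatives locally, uniformly in $j$. A subsequence thus converges to a solution on the whole line with $\lambda_+^{-1/2}\le v\le\lambda_-^{-1/2}$.

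To find the past limit we use approximate maxima (Omori 1967). Let $v^*$ be the upper limit of $v$ as $\tau\to-\infty$, and choose $\tau_j\to-\infty$ with $v(\tau_j)\to v^*$. Choose $d_j\to0$ with $d_j>\max_{|\tau-\tau_j|\le1}v-v(\tau_j)$. Then $v-d_j(\tau-\tau_j)^2$ has an interior maximum in that window. At these points $v\to v^*$, $|v_\tau|\le2d_j$ and $v_{\tau\tau}\le2d_j$.

Since $\epsilon\to3/2$ and $\lambda\to1$, Eq. (18) gives $v^*\le1$. The same argument shows that the lower limit, which is positive, is at least 1. Hence $u=\lambda v\to1$ in the past.

In the future, $y$ is convex and tends to zero, so $y/(\eta_\infty-\eta)$ has a finite limit. The limit is positive because $v$ is bounded below. So $u=ay$ tends to a positive constant, and the Lemma applies to $F=u^{-2}$.

*Step 2: the curvature decreases.* Define $R$ by Eq. (5), and put

$$X=\frac W{\nu^2},\qquad Q=2\nu(2-X),\qquad P=-\frac{R'}{6H^2\nu^2}=X-2\sigma(2-X).$$

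The last equality uses Eq. (6). Since $R>0$, we have $0<X<2$. The Appendix proves the identity

$$P'=\nu P-\sigma X(Q-1)-(1+q)Q.\tag{19}$$

Wherever $P\le0$, we have $2\sigma(2-X)\ge X$, so $\sigma>0$ and $Q\ge4-X>2$. With $q\ge-1$, Eq. (19) then gives $P'<\nu P\le P$. If $P\le0$ at one epoch, it follows that $P\to-\infty$. But $X$ and $\sigma$ tend to zero in the future, so $P\to0$. Hence $P>0$ and $R'<0$ everywhere.

*Step 3: the Lagrangian.* Set $f=(\kappa\rho+RF)/2$. By Eq. (6), $df/dN=FR'$. Since $R'<0$, this defines a smooth, single-valued $f(R)$ on $(R_\infty,\infty)$ with $f_R=F$. Equations (4) and (5) hold by construction. ∎

The theorem covers phantom-crossing dark energy too, as long as $H$ does not increase. For trajectories on one side of the ΛCDM line, we obtain a complete classification.

**Theorem 3.** *Consider a regular history with $r\not\equiv1$.*

1. *If $r\le1$ throughout, a regular Palatini universe with this history always exists. Every such universe has $c_s^2<0$ at all epochs.*
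2. *If $r\ge1$ throughout, a regular Palatini universe with this history exists if and only if $q\ge-1$ throughout. Every such universe has $c_s^2>0$ at all epochs.*

*Proof.* The signs follow from Theorem 1. Write $H^2=E(x)$ with $x=a^{-3}$. Then

$$1+q=\frac{3xE_x}{2E},\qquad r-1=\frac{9x^2E_{xx}}{2E}.\tag{20}$$

If $r\le1$, then $E$ is concave and $E/x\to\mu$ as $x\to\infty$. So $E_x\ge\mu$, and Theorem 2 applies.

If $r\ge1$, sufficiency is again Theorem 2. For necessity, suppose $q<-1$ at some epoch. Convexity of $E$ gives $1+q\le-cx$ at late times, for some $c>0$. In a regular Palatini universe $P>0$, so $0<\sigma<X/[2(2-X)]$. Since $X=O(x)$ and $Q\to4$, the second term on the right of Eq. (19) is $O(x^2)$. The third term is eventually at least $3cx$. Thus $P'>P>0$ at late times, which contradicts $P\to0$. ∎

### 3.3 Separation from dark energy and metric $f(R)$ gravity

By Theorem 2, no regular dark energy trajectory with $q\ge-1$ can be distinguished from all Palatini theories. We now show that stability changes this. For a regular history define

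$$K=\frac{\mu H_\infty\eta_\infty^3}{J^3}.\tag{21}$$

This number is unchanged by rescaling $a$ or $t$, so it depends only on the trajectory. By Eq. (17), ΛCDM has $K=1$.

For comparison, take the metric scalar-tensor Lagrangian $[F(\phi)R(g)-Z(\phi)(\partial\phi)^2-2U(\phi)]/2\kappa$, with dust and an optional dark energy fluid. It gives (Esposito-Farèse & Polarski 2001)

$$-2F\dot H=\kappa(\rho+\rho_{de}+p_{de})+Z\dot\phi^2+\ddot F-H\dot F.\tag{22}$$

Let $\mathcal C$ be the class of its solutions with a regular history and these properties:

- the matter era is standard, $\kappa\rho_0=3\mu$;
- there is no ghost, $2FZ+3F_\phi^2\ge0$, and $\rho_{de}+p_{de}\ge0$;
- $F\le1$, and $F$ is bounded away from zero.

This class covers quintessence and all other non-phantom dark energy, with $F=1$. It also covers stable metric $f(R)$ gravity, with $Z=0$, because $f_{RR}>0$ and $f_R(\infty)=1$ imply $F<1$.

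**Theorem 4.** *A stable regular Palatini universe satisfies*

$$1\le K\le F_\infty\le K^2,\tag{23}$$

*with $K=1$ only for $f=R-2\Lambda$. Every member of $\mathcal C$ satisfies $K\le1$, with equality only for the ΛCDM history. The two classes therefore share no trajectory except that of ΛCDM.*

*Proof.* Stability gives $u_\infty\le u\le1$. By Eq. (11),

$$u_\infty^2H_\infty^2+u_\infty\mu y^3\le y_\eta^2\le u_\infty^2H_\infty^2+\mu y^3 .$$

Insert these bounds in $\eta_\infty=\int_0^\infty dy/|y_\eta|$ and use Eq. (17). The result is $F_\infty^{1/2}\le K\le F_\infty$, which gives Eq. (23). If $K=1$, then $F\equiv1$.

For a member of $\mathcal C$, Eqs. (9) and (22) give

$$y_{\eta\eta}=\tfrac32\mu uy^2+\tfrac12au^3\Sigma,\qquad \Sigma=\kappa(\rho_{de}+p_{de})+Z\dot\phi^2+\frac{3\dot F^2}{2F}\ge0 .$$

The sign of $\Sigma$ is the familiar Einstein-frame null energy condition (e.g. Chatterjee et al. 2013). Again $y$ is convex and falls from $\infty$ to $0$. Now $u\ge1$, so its final slope has magnitude at least $H_\infty$, and integration gives $y_\eta^2\ge H_\infty^2+\mu y^3$. Equation (17) yields $K\le1$. Equality requires $u\equiv1$ and $\Sigma\equiv0$, which is the ΛCDM history. ∎

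Equation (23) makes $\ln K$ a quantitative distance from ΛCDM: it fixes the total change of $\ln f_R$ to within a factor of two. For a regular universe with convex $f$, the same proof gives $F_\infty\le K\le F_\infty^{1/2}\le1$.

The future part of the trajectory is needed for this separation. Take $E(x)$ equal to the ΛCDM function for $x\ge1$, and continue it to $x=0$ as a smooth, convex, nondecreasing, nonlinear function. Theorem 3 then gives a theory with $f_{RR}<0$ at every epoch, yet with $\{r,s\}=\{1,0\}$ at every redshift $z\ge0$.

## 4 Constraints with OHD

### 4.1 A test for all stable theories

The observable part of the history still restricts the stable class. Set $a_0=1$, so that $\mu=\Omega_{m0}H_0^2$, and let $\Omega_m(z)=\mu(1+z)^3/H^2$. Define

$$\Delta(z_1,z_2)=\Big[(1+z)H\Big]_{z_1}^{z_2}-\int_{z_1}^{z_2}\left[H+\frac{3\mu(1+z)^3}{2H}\right]dz .\tag{24}$$

This quantity involves no derivative of the data and vanishes for ΛCDM.

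**Theorem 5.** *Every stable regular Palatini universe has $c_s^2<\Omega_m/8$ at all epochs. For all $z_2>z_1>-1$,*

$$\Delta(z_1,z_2)\le(1+z_1)H(z_1)\,\sigma(z_1)<\tfrac38(1+z_1)H(z_1)\,\Omega_m(z_1).\tag{25}$$

*Proof.* The inequality $P>0$ reads $4\sigma<(2\nu-1)W/\nu^2$. The right side is at most $W$, and $W\le\frac32\Omega_m$ because $F\ge1$. Hence $\sigma<\frac38\Omega_m$ and $c_s^2\le\sigma/3<\Omega_m/8$.

Next, Eq. (4) gives

$$\left(\frac{H\sigma}{a}\right)'=\frac Ha\,(1+q-W+\sigma^2)\ge\frac Ha\left(1+q-\tfrac32\Omega_m\right).$$

Integrate from $z_2$ to $z_1$. Since $H(1+q)=(1+z)\,dH/dz$, the right side integrates by parts to $\Delta$. Dropping the nonnegative boundary term at $z_2$ proves Eq. (25). ∎

An observer who assumes GR would write $1+q-\frac32\Omega_m=\frac32(1+w_{de})\Omega_{de}$. Taking $z_1=0$ and $z_1\to-1$ in Eq. (25) gives, for $z>0$,

$$\int_0^z(1+w_{de})\,\Omega_{de}\frac{H}{H_0}\,d\tilde z<\frac{\Omega_{m0}}4,\qquad \int_{-1}^z(1+w_{de})\,\Omega_{de}H\,d\tilde z\le0 .\tag{26}$$

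The first inequality limits how quintessence-like the observed expansion can be. The second requires any such excess to be offset by a phantom phase in the future. Energy conditions on dark energy in GR bound $H(z)$ in the opposite direction (Sen & Scherrer 2008).

### 4.2 Theories of the type $f(R)=R-\beta R^{-n}$

By Eqs. (12) and (13), $\sigma$ and $q$ are rational functions of $\xi$, with $\sigma=0$ and $q=1/2$ at $\xi=0$. At early times $\sigma\propto a^p$ with $p=3(n+1)$. Equation (15) then gives $r-1=-(p^2-\frac52p-3)\sigma+O(\xi^2)$, that is,

$$r-1=-\tfrac94\,n(n+1)(6n^2+7n-1)\,\beta R^{-n-1}+O(R^{-2n-2}).\tag{27}$$

The coefficient changes sign at $n_*=(\sqrt{73}-7)/12\simeq0.129$. The same exponent appears in the homogeneous mode of metric reconstruction (Song et al. 2007).

For $n>n_*$ we have $r<1$ at high redshift. The theory has $c_s^2>0$, so Theorem 1 also forces an epoch with $r>1$. Every such trajectory therefore crosses the line $r=1$. The rule that $n>0$ keeps the curve in $r>1$, which Cao et al. (2018) read from their plots, fails in this range. These models also show that $r\ge1$ is not necessary for stability.

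### 4.3 The best-fit models

The table lists the three OHD best fits of Cao et al. (2018), in units with $H_0=1$. The last two columns follow from $2f=RF$.

| $f(R)$ | Best fit | $f_{RR}$ | $R_\infty$ | $F_\infty$ |
|---|---|---|---|---|
| $R-\beta R^{-n}$ | $n=-0.11,\ \beta=3.65$ | $-n(n+1)\beta R^{-n-2}$ | 8.8 | 0.942 |
| $R+\alpha R^{1/2}-\beta R^{-1/2}$ | $\alpha=-1.53,\ \beta=2.1$ | $-(\alpha R+3\beta)/(4R^{5/2})$ | 8.5 | 0.780 |
| $R+\alpha\ln R-\beta$ | $\alpha=-0.48,\ \beta=3.58$ | $-\alpha/R^2$ | 8.8 | 0.945 |

The first model is regular by Section 2.3. For the other two, $F>0.77$, $0<Rf_{RR}<0.14$ and $\kappa\rho<R$ on $R\ge R_\infty$. Equation (12) then gives $|\sigma|<1/2$, so they are regular too.

All three have $f_{RR}>0$, so they are unstable at every epoch and have $K\le F_\infty^{1/2}<1$. By Theorem 4, **no stable regular Palatini theory, whatever its Lagrangian, reproduces any of these three trajectories.**

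## 5 Conclusions and discussions

We have replaced the model-by-model statefinder analysis of Palatini gravity by results valid for arbitrary $f$.

First, the trajectory controls the sound speed through Eq. (15). For regular histories that do not cross the ΛCDM line, existence and stability are decided completely by the sign of $r-1$ and the condition $q\ge-1$.

Second, Palatini theories reproduce every regular history with a non-increasing Hubble rate. The statefinder discriminates them from dark energy only after stability is imposed. The threshold $K=1$ then separates them from non-phantom dark energy and from stable metric $f(R)$ gravity at once.

Third, Eq. (25) tests the whole stable class with data at finite redshift. We have not carried out a new statistical fit.

The analysis assumes flat space and neglects radiation. It also treats dust as a continuous fluid, an assumption questioned for Palatini gravity by Li et al. (2008). For trajectories that cross $r=1$, we have a sufficient condition for existence and necessary conditions for stability, but no complete criterion. Finally, gradient stability is only a minimal requirement. For the usual models, the matter power spectrum limits the sound speed far more tightly than Theorem 5 does (Koivisto 2006; Tsujikawa et al. 2008).

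## Appendix A: Relevant derivatives

*Equation (6).* The first relation follows from $W\propto a^{-3}F^{-1}H^{-2}$. For the second, write $R=12H^2\nu^2-3\kappa\rho/F$. Equation (4) and dust conservation give

$$(H^2\nu^2)'=2\sigma H^2\nu^2-\frac{\nu\kappa\rho}{F},\qquad \left(\frac{\kappa\rho}{F}\right)'=-(3+2\sigma)\frac{\kappa\rho}{F}.$$

Combining them yields $R'=2\sigma R-3\kappa\rho/F$.

*Equation (15).* Insert $W=\nu^2+q\nu-\nu'$ in $W'=(2q+1-2\nu)W$ to obtain

$$\nu''=(1+3q)\nu'+\nu\,[\,q'-(2q+1-2\nu)(\nu+q)\,].$$

The bracket equals $q'-q-2q^2+2\nu^2-\nu$, which is $\Phi(\nu)-r$ by Eq. (14).

*Equation (18).* Let $\Pi=(A^2+\mu Y^3)^{1/2}$. Then $d/d\eta=(\Pi/Y)\,d/d\tau$ and $\Pi_\eta=-\frac32\mu Y^2$. So $y_\eta=\Pi(v_\tau-v)$ and

$$y_{\eta\eta}=\frac{\Pi^2}{Y}(v_{\tau\tau}-v_\tau)-\tfrac32\mu Y^2(v_\tau-v).$$

Equate this to $\frac32\mu\lambda v^3Y^2$ and divide by $\Pi^2/Y$.

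*Equation (19).* Equations (4) and (6) give $\nu'=\nu(\nu+q-\nu X)$ and $X'=X(1-Q)$. Since $P=(2\nu-1)X-4\sigma$,

$$P'=(2\nu-1)X(1-Q)-Q(\sigma-\nu X)-(1+q)Q .$$

Subtracting $\nu P=\nu X-\sigma Q$ leaves $\sigma X(1-Q)-(1+q)Q$.

*The equation containing $\Sigma$.* It follows from Eqs. (9) and (22) and the identity

$$2FH^2(\nu^2+q\nu-\nu')=-2F\dot H-\ddot F+H\dot F+\frac{3\dot F^2}{2F}.$$
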